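\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Singular set of a Levi-flat hypersurface]{A short proof that the
singular set of a Levi-flat hypersurface is Levi-flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Lebl's theorem that the singular set
of a real-analytic Levi-flat hypersurface in $\C^N$ is Levi-flat wherever it
is a CR submanifold.  We also show that if the singular set contains no
complex submanifold of dimension $N-2$, then the closure of the
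top-dimensional part of the hypersurface is locally the zero set of the
imaginary part of a holomorphic function.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

A real submanifold $M \subset \C^N$ is a \emph{CR submanifold} if the spaces
$T^c_qM = T_qM \cap iT_qM$ have a constant complex dimension $\nu$, called the
\emph{CR dimension}.  It is \emph{Levi-flat} if its Levi-form is zero, that is,
if the bundle $T^cM$ is integrable.  For real-analytic $M$ it is classical that
this happens exactly when $M$ is $\C^\nu \times \R^j \times \{0\}$ in suitable
local holomorphic coordinates.  Thus complex manifolds count as Levi-flat, and a
Levi-flat hypersurface is locally $\{ \Im f = 0 \}$ with $f$ holomorphic and
$df \neq 0$.  The submanifold $M$ is \emph{generic} if
$T_qM + iT_qM = \C^N$ for all $q$, or equivalently if it is CR with
$\nu = \dim M - N$.  See the book~\cite{BER} for these notions.

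The systematic study of Levi-flat hypersurfaces with singularities began with
Burns and Gong~\cite{BG}.  Extension of the Levi-foliation and its first
integrals were studied by Brunella~\cite{Bru07,Bru12}, Cerveau and Lins
Neto~\cite{CLN}, and Shafikov and Sukhov~\cite{SS}.  Points where the Segre
variety degenerates were characterized by Pinchuk, Shafikov, and
Sukhov~\cite{PSS}, and by Lebl and Mernik~\cite{LM}.  This article concerns
the CR geometry of the singular set itself.

Let $U \subset \C^N$ be open and let $H \subset U$ be a
\emph{real-hypervariety}, meaning a closed real-analytic subvariety of dimension
$2N-1$.  Denote by $H^*$ the part of $H$ where it is a real-analytic submanifold
of dimension $2N-1$, and call $H$ \emph{Levi-flat} when $H^*$ is.
Throughout, we write
\begin{equation}
X = \overline{H^*} \cap U \qquad \text{and} \qquad E = X_s ,
\end{equation}
where $X_s$ consists of the points of $X$ at which $X$ fails to be a
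real-analytic submanifold.  Our purpose is to give a new proof of the following
theorem of Lebl~\cite[Theorem 1.1]{Lebl13}.

\begin{thm} \label{mainthm}
Let $H$ be a Levi-flat real-hypervariety in an open set $U \subset \C^N$, and
suppose that $E$ is a real-analytic CR submanifold near a point $p \in E$.
Then $E$ is Levi-flat near $p$.

If in addition $E$ is generic near $p$, then its dimension there is $2N-2$.
\end{thm}

The proof gives slightly more: near $p$, the set $E$ is either complex or of CR
dimension $N-2$.  The standard examples
$\{ \Im (z_1^2 + \cdots + z_k^2) = 0 \}$, $k \geq 2$, and
$\{ (\Im z_1)(\Im z_2) = 0 \}$ show that both cases occur.

The only earlier proof we know of is the original one.  It treats generic,
leaf-degenerate, and nongeneric singular sets separately.  It relies on lemmas
of Diederich and Forn\ae ss, on a normal form for CR orbits, on induction by
slicing, and on extension of foliations to envelopes of meromorphy.  We need
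none of these tools, and we make a different division into cases.  If the
complex submanifolds of dimension $N-2$ contained in $E$ fill a dense subset of
$E$, then the theorem is immediate, because $\dim E \leq 2N-2$.  The other case
is settled by the following result.

\begin{thm} \label{thm:small}
Let $H$ be a Levi-flat real-hypervariety in an open set $U \subset \C^N$,
$N \geq 2$.  Suppose that $E$ contains no complex submanifold (closed or not)
of dimension $N-2$.  Then for every $p \in X$ there is an irreducible
holomorphic germ $g$ at $p$ such that near $p$
\begin{equation}
X = \{ \Im g = 0 \} \qquad \text{and} \qquad E = \{ dg = 0 \} .
\end{equation}
\end{thm}

The closest earlier result is due to Cerveau and Lins Neto~\cite{CLN}, who
obtain an equation $\Im g = 0$ when the singular set is sufficiently small.
Here we assume neither a bound on the dimension of $E$ nor irreducibility
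of $H$.

The main tool is Lemma~\ref{lemma:family}.  It produces a holomorphic function
$P(z,t)$ whose zero set lies in $X$ for every small real $t$, and it needs no
nondegeneracy of Segre varieties.  The existence of a single complex
hypervariety in $X$ through each point is \cite[Lemma 5.4]{Lebl13}, and we
recover it by setting $t=0$.

Several of the ideas are borrowed.  Segre varieties along a curve were used in
\cite{BG,Lebl07,Lebl13,SS}.  Our curve is a real arc that starts at the
singular point.  That two leaves can meet only along an $(N-2)$-dimensional
subvariety of $E$ is used in \cite{Lebl13}.  The rescaling in
Lemma~\ref{lemma:param} is the usual one from Hensel's lemma and Tougeron's
implicit function theorem~\cite{Tou}.  Treating $z$ and $\bar{z}$ one after
the other in Lemma~\ref{lemma:family} is in the spirit of Diederich and
Forn\ae ss~\cite{DF}.  No theorem from these works is assumed.

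\section{Analytic germs}

A \emph{hypersurface} is always nonsingular, analytic, and not necessarily
closed.  A \emph{complex hypervariety} is a local complex subvariety of pure
codimension one.  For a power series $\varphi$, we write $\bar{\varphi}$ for the
series with conjugated coefficients.  We identify germs with sufficiently
small representatives.

Besides Weierstrass preparation and division, and unique factorization of
convergent power series over $\R$ and $\C$, we use three standard facts.

\begin{enumerate}[(A)]
\item
Let $r$ and $s$ be germs at $0$, both real-valued and real-analytic, or both
holomorphic.  If $r$ is irreducible and does not divide $s$, then near $0$ the
set $\{ r = s = 0 \}$ has real, respectively complex, codimension at least two.
So if an irreducible $r$ and some $s$ vanish on common hypersurfaces
arbitrarily close to $0$, then $r$ divides $s$.
\item
Let $g$ be an irreducible holomorphic germ at $0 \in \C^N$.  There are
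arbitrarily small neighborhoods $D$ of $0$ such that the regular part $L_{reg}$
of $L = \{ z \in D : g = 0 \}$ is connected and dense in $L$, and
$L \setminus L_{reg} = \{ z \in D : dg = 0 \}$.  Two distinct irreducible germs
of complex hypervarieties meet in a germ of dimension $N-2$, along which their
union is singular.
\item
(Curve selection.)  Let $S \subset \R^n$ be defined near $0$ by finitely many
real-analytic equations and inequalities, and let $0 \in \overline{S}$.  Then
there is a real-analytic $\gamma \colon (-\epsilon,\epsilon) \to \R^n$ with
$\gamma(0) = 0$ and $\gamma(t) \in S$ for $t > 0$.
\end{enumerate}

To see (A), make $r$ a Weierstrass polynomial and replace $s$ by its remainder.
The resultant of the two is a nonzero germ, and $\{ r = s = 0 \}$ is finite over
its zero set.  For (B) see \cite{Whitney}, and for (C) see \cite{Loj65,Loj93}.

From now on $H$ is a Levi-flat real-hypervariety.  Near any point of $H$, which
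we take to be the origin, we can write
\begin{equation} \label{eq:factors}
H = \{ r_1 r_2 \cdots r_\ell = 0 \} ,
\end{equation}
where the $r_j$ are irreducible real-valued germs, none dividing another.

\begin{prop} \label{prop:basic}
The following statements hold.
\begin{enumerate}[(i)]
\item $\dim E \leq 2N-2$.
\item Every real hypersurface $M \subset H$ is Levi-flat and lies in $X$.
\item Near $a \in X \setminus E$ we have $X = \{ \Im f = 0 \}$, with $f$
holomorphic, $f(a) = 0$, and $df \neq 0$.  The only germ at $a$ of a complex
hypervariety in $X$ is $\{ f = 0 \}$.
\end{enumerate}
\end{prop}

\begin{proof}
In the notation \eqref{eq:factors}, the set $H \setminus H^*$ is covered by the
sets $\{ r_j = r_k = 0 \}$, $j \neq k$, and $\{ r_j = 0, \ dr_j = 0 \}$.  Some
partial derivative of $r_j$ vanishes to lower order than $r_j$, and so is not
divisible by it.  By (A) all of these sets have dimension at most $2N-2$.
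This gives (i), as $E \subset H \setminus H^*$.  It also gives (ii), as
$M \cap H^*$ is then dense in $M$ and open in $H^*$.

Near $a \in X \setminus E$, the submanifold $X$ is a hypersurface because $H^*$
is open and dense in it.  It is Levi-flat by (ii), so $f$ exists.  On a germ at
$a$ of a complex variety in $X$ the function $f$ is real, and therefore zero.
\end{proof}

Call a factor $r_j$ \emph{essential} if its zero set has dimension $2N-1$ at
$0$.  The zero sets of the other factors are nowhere dense in $H^*$ near $0$.
Hence near $0$ the set $X$ is covered by the zero sets of the essential factors.
In particular an essential factor exists if $0 \in X$.

\section{Families of leaves}

Let $N \geq 2$, let $0 \in X$, and let $r(z,\bar{z})$ be an essential factor,
with complexification $r(z,w)$.  We first parametrize small pieces of the leaves
along an arc.  The pieces are allowed to shrink as the arc approaches the
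origin.

\begin{lemma} \label{lemma:param}
Let $\gamma$ be a real-analytic curve with $\gamma(0) = 0$, such that $r = 0$
and $dr \neq 0$ at $\gamma(t)$ for $t > 0$.  Then there is a holomorphic germ
$\sigma \colon (\C^{N-1} \times \C,0) \to (\C^N,0)$ such that
$\sigma(0,t) = \gamma(t)$, the map $\sigma(\cdot,t)$ is an embedding for
$t \neq 0$, and
\begin{equation} \label{eq:sigma}
r\bigl(\sigma(u,t),\bar{\sigma}(v,t)\bigr) \equiv 0 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\gamma$ to complex $t$ and put $F(z,t) = r(z,\bar{\gamma}(t))$, so that
$F(\gamma(t),t) \equiv 0$.  As $r$ is real, $dr \neq 0$ implies
$\partial r \neq 0$.  The gradient $F_z(\gamma(t),t)$ is therefore not
identically zero, and we let $k$ be its order of vanishing at $t=0$.
Expanding in powers of $\zeta \in \C^N$ gives
\begin{equation}
F\bigl(\gamma(t) + t^{k+1}\zeta,t\bigr) = t^{2k+1} G(\zeta,t) ,
\end{equation}
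with $G$ holomorphic, $G(0,t) \equiv 0$, and $G_\zeta(0,0) \neq 0$.  By the
implicit function theorem we solve $G=0$ for one coordinate of $\zeta$ in terms
of $t$ and the remaining coordinates $u$.  We obtain $\zeta(u,t)$ with
$\zeta(0,t) = 0$, and we set $\sigma(u,t) = \gamma(t) + t^{k+1}\zeta(u,t)$.

Only \eqref{eq:sigma} remains to be checked.  Fix a small $t > 0$.  By
Proposition~\ref{prop:basic}(ii), near $q = \gamma(t)$ the hypersurface
$\{ r = 0 \}$ is $\{ \Im f = 0 \}$, with $f$ holomorphic, $f(q) = 0$, and
$df \neq 0$.  For $z$ and $w$ near $q$, the function $r(z,\bar{w})$ is then a
nonvanishing multiple of $f(z) - \overline{f(w)}$.  By construction
$r(\sigma(u,t),\bar{q}) = 0$, so $f(\sigma(u,t)) = 0$ for small $u$.  Thus
\eqref{eq:sigma} holds for this $t$ and for small $u$ and $v$.  We finish by the
identity theorem, first in $(u,v)$ and then in $t$.
\end{proof}

Weierstrass division now turns the shrinking pieces into hypervarieties of a
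fixed neighborhood.

\begin{lemma} \label{lemma:family}
Let $h(z)$ be a nonzero holomorphic germ at $0$.  There is an irreducible germ
$P \in \C\{z,t\}$, not dividing $t\,h(z)$, such that near the origin
\begin{equation} \label{eq:family}
P(z,t) = 0 \text{ and } t \in \R
\quad \Longrightarrow \quad
r(z,\bar{z}) = 0 \text{ and } z \in X .
\end{equation}
In particular, $\{ P(z,0) = 0 \}$ is a complex hypervariety in $X$ through $0$.
\end{lemma}

\begin{proof}
The sets $\{ r = 0, \ dr = 0 \}$ and $\{ h = 0 \}$ have dimension at most $2N-2$,
and $r$ is essential.  So (C) gives a curve $\gamma$ as in
Lemma~\ref{lemma:param}, with $h(\gamma(t)) \neq 0$ for $t > 0$.  By
\eqref{eq:sigma} with $v=0$, the nonzero germ $r(z,\bar{\gamma}(t))$ vanishes
identically when $z = \sigma(u,t)$.  Hence so does one of its irreducible
factors, which we call $P$.  Since $P(\gamma(t),t) \equiv 0$, the germ $P$ does
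not divide $t\,h(z)$.  It follows that $P(z,0) \not\equiv 0$, and after a linear
change of $z = (z',z_N)$ we may take $P$ to be a Weierstrass polynomial in $z_N$.

For any holomorphic germ $\Phi(z,t,s)$, with extra variables $s$, we have
\begin{equation} \label{eq:divides}
\Phi\bigl(\sigma(u,t),t,s\bigr) \equiv 0
\quad \Longrightarrow \quad
P \text{ divides } \Phi .
\end{equation}
Indeed, $P$ stays irreducible in $\C\{z,t,s\}$, as we see by setting $s=0$.
Both $P$ and $\Phi$ vanish on the complex hypersurface formed by the points
$(\sigma(u,t),t,s)$ with $t \neq 0$, and (A) applies.

Divide $r$ by $P$, that is, write
\begin{equation}
r(z,w) = A(z,w,t) P(z,t) + R(z,w,t) ,
\end{equation}
where $R$ is a polynomial in $z_N$ of lower degree than $P$.  Substitute
$w = \bar{\sigma}(v,t)$.  By \eqref{eq:sigma} and \eqref{eq:divides} the left
side becomes divisible by $P$, so uniqueness of the remainder gives
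$R(z,\bar{\sigma}(v,t),t) \equiv 0$.  The conjugate of \eqref{eq:divides}, with
$z$ as the extra variables, now says that $\bar{P}(w,t)$ divides $R$.  Therefore
\begin{equation}
r(z,w) = A(z,w,t) P(z,t) + B(z,w,t) \bar{P}(w,t) .
\end{equation}
Setting $w = \bar{z}$, we find $r(z,\bar{z}) = 0$ whenever $P(z,t) = 0$ and $t$
is real.

We must still show that such a $z$ lies in $X$.  By
Proposition~\ref{prop:basic}(ii), it is enough to approximate $z$ by points
lying on real hypersurfaces contained in $H$.

Suppose that $P$ does not depend on $t$.  The irreducible hypervariety
$\{ P = 0 \} \subset \C^N$ contains $\gamma$, so $dr$ is not zero at all of its
points.  By (B) and analyticity, $dr \neq 0$ at a dense set of its points.  Near
those points $\{ r = 0 \}$ is a real hypersurface.

Suppose that $P$ depends on $t$.  The derivatives $P_t$ and $P_{z_N}$ are nonzero
and of lower degree in $z_N$ than $P$.  By (A), the set
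$\{ P = P_t P_{z_N} = 0 \}$ has real dimension at most $2N-2$.  Its projection
thus misses a dense set of $(z',t) \in \C^{N-1} \times \R$.  By continuity of
roots, every zero of $P$ with $t$ real is a limit of such zeros at which
$P_t P_{z_N} \neq 0$.  Near each of the latter, $\{ P = 0 \}$ is a holomorphic
graph $t = \tau(z)$ with $d\tau \neq 0$, and $\{ \Im \tau = 0 \}$ is a real
hypersurface contained in $H$.
\end{proof}

\section{Disjoint leaves}

In this section we assume that $N \geq 2$, that $0 \in X$, and that $E$ contains
no complex submanifold of dimension $N-2$.  The hypothesis prevents leaves from
meeting.

\begin{lemma} \label{lemma:unique}
At each point of $X$ there is exactly one germ of a complex hypervariety
contained in $X$.  This germ is irreducible and is not contained in $E$.
\end{lemma}

\begin{proof}
Existence is Lemma~\ref{lemma:family} with $h=1$.  If there were two distinct
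irreducible germs, then by (B) their union would be singular along a complex
variety of dimension $N-2$.  That variety would lie in $E$ by
Proposition~\ref{prop:basic}(iii), contrary to the hypothesis.  The last claim
holds because a complex hypervariety contains complex submanifolds of
dimension $N-2$.
\end{proof}

Let $L$ be the germ at $0$ given by the lemma.  We now show that the function
$f$ defining $X$ at a point of $L \setminus E$ extends along all of $L$.

\begin{lemma} \label{lemma:img}
Every essential factor $r$ is a unit times $\Im g$, for some irreducible
holomorphic germ $g$ with $\{ g = 0 \} = L$.
\end{lemma}

\begin{proof}
Start with any irreducible $g$ defining $L$, and take $P$ from
Lemma~\ref{lemma:family} with $h = g$.  By Lemma~\ref{lemma:unique} we have
$\{ P(z,0) = 0 \} = L$.  We represent $L$ in a small neighborhood $D$ as in (B).

First we prepare $P$ with respect to $t$.  Write $P = \sum_j c_j(z) t^j$.
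The $c_j$ do not all vanish on $L$.  Otherwise $g$ would divide the irreducible
germ $P$, and then $P$ would divide $g$.  Let $n \geq 1$ be the least index with
$c_n|_L \not\equiv 0$.  Then
\begin{equation}
t^{-n} P(\cdot,t)|_L \longrightarrow c_n|_L
\qquad \text{locally uniformly as } t \to 0 .
\end{equation}
So for small real $t \neq 0$, the function $P(\cdot,t)$ is not identically zero
on $L$.  In fact it has no zeros on $L$ at all.  For at such a zero, its zero set
would have the same germ as $L$ by \eqref{eq:family} and
Lemma~\ref{lemma:unique}, and would then contain $L$ by (B).

Apply (C) to $L \setminus \{ c_n = 0 \}$ and complexify the curve.  We get a
holomorphic disc in $L$, centered at $0$, on which $c_n \not\equiv 0$.  Hurwitz's
theorem on this disc gives $c_n(0) \neq 0$.  Therefore $P$ is a unit times a
Weierstrass polynomial
\begin{equation}
T(z,t) = t^n + b_{n-1}(z) t^{n-1} + \cdots + b_0(z) .
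\end{equation}
For $a \in L$ we have $T(a,t) = t^n$, because $t^n$ divides $P(a,t)$.
The zero set of $b_0$ is $L$, so after multiplying $g$ by a unit we have
$b_0 = g^m$ for some $m \geq 1$.  Shrink $D$ so that these statements and (B)
hold in $D$.

Next we look at $T$ near a point $a \in L \setminus E$.  By
Proposition~\ref{prop:basic}(iii) there are holomorphic coordinates
$(\xi,f) \in \C^{N-1} \times \C$ centered at $a$ in which
$X = \{ \Im f = 0 \}$ and $L = \{ f = 0 \}$.  At $(a,0)$, the germ $T$ is a unit
times a Weierstrass polynomial $Q$ in $f$, with coefficients holomorphic in
$(\xi,t)$.  When $t$ is real, all roots of $Q$ are real by \eqref{eq:family}.
The coefficients are then real-valued holomorphic functions of $\xi$, and so do
not depend on $\xi$.  By the identity theorem in $t$, we have $Q = Q(f,t)$.

Now prepare $Q$ with respect to $t$.  As $T(a,t) = t^n$, uniqueness in the
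preparation theorem says that the result is $T$.  Hence near $a$ the coefficient
$b_0 = g^m$ depends only on $f$, and so $g = \psi(f)$ for a holomorphic germ
$\psi$.  Here $\psi(0) = 0$, and $\psi'(0) \neq 0$ because $dg(a) \neq 0$ by (B).
Replace $g$ by $\psi^{-1} \circ g$.  The new function is defined in a
neighborhood of all of $L$, and it has the same zeros and critical points as the
old one.  It is still irreducible at $0$, and near $a$ it equals $f$.

Finally we compare $r$ with $\Im g$.  For small real $t \neq 0$, let $\alpha(t)$
be a root of $Q(\cdot,t)$.  It is real, it tends to $0$ with $t$, and it is
nonzero because $T(a,t) \neq 0$.  By \eqref{eq:family}, $r$ vanishes on the sets
$\{ f = \alpha(t) \}$ in a fixed neighborhood of $a$.  By analyticity, $r$
vanishes on $\{ \Im f = 0 \} = \{ \Im g = 0 \}$ near $a$.  It therefore vanishes
on the connected component through $a$ of the real hypersurface
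$\{ \Im g = 0, \ dg \neq 0 \}$.  This component contains the connected set
$L_{reg}$, so it has $0$ in its closure.  By (A), $r$ divides $\Im g$.  But
$\Im g$ is irreducible, since its complexification $(g(z) - \bar{g}(w))/2i$
restricts at $w=0$ to the irreducible germ $g/2i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $p=0$, an essential factor $r$, and $g$ as in Lemma~\ref{lemma:img}.
By (B), the points where $dg \neq 0$ are dense in
$\{ r = 0 \} = \{ \Im g = 0 \}$.  So $\{ r = 0 \} \subset X$ by
Proposition~\ref{prop:basic}(ii).  At any $a \in L \setminus E$ close to $0$ we
have $dg(a) \neq 0$.  Thus both $\{ r = 0 \}$ and $X$ are hypersurfaces near
$a$, and they coincide there.

This applies to every essential factor, and such points $a$ exist arbitrarily
close to $0$ by Lemma~\ref{lemma:unique}.  By (A) there is only one essential
factor, and so $X = \{ \Im g = 0 \}$ near $0$.  Clearly
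$E \subset \{ dg = 0 \}$.  Conversely, $\{ dg = 0 \}$ is the singular set of $L$
by (B), and this set lies in $E$ by Proposition~\ref{prop:basic}(iii).
\end{proof}

\section{Proof of the Theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Shrink $U$ around $p$ so that $E$ is a connected real-analytic CR submanifold,
of CR dimension $\nu$.  By Proposition~\ref{prop:basic}(i),
\begin{equation} \label{eq:dim}
2\nu \leq \dim E \leq 2N-2 .
\end{equation}
If $2\nu = \dim E$, then $T^cE = TE$, so $E$ is a complex submanifold of
positive codimension.  It is Levi-flat and not generic, and we are done.
This case includes $N=1$.

Assume then that $2\nu < \dim E$, so that $\nu \leq N-2$ by \eqref{eq:dim}.
Let $K$ be the union of all complex submanifolds of dimension $N-2$ contained
in $E$.  We claim that $K$ is dense in $E$.  If not, take an open
$U' \subset U$ that meets $E$ but not $K$.  Theorem~\ref{thm:small} applied to
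$H \cap U'$ shows that $E \cap U'$ is a complex variety.  At its regular points
we get $2\nu = \dim E$, a contradiction.

In particular $K$ is nonempty, so $\nu = N-2$.  Along each of the submanifolds
$S$ that make up $K$ we then have $T^cE = TS$.  Two vector fields with values in
$T^cE$ are tangent to $S$, and hence so is their bracket.  The bracket thus takes
values in $T^cE$ on $K$, and by continuity on all of $E$.  Therefore $E$ is
Levi-flat.  If $E$ is generic, then $\dim E = N + \nu = 2N-2$.
\end{proof}

\end{document}
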